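\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lc}{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The dimension of the branching set]{The dimension of the branching set\\ for Newton's equation and for geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Newton's equation in $\R^d$ with a $C^\alpha$ force, and for the geodesic equation of a $C^{1,\alpha}$ metric, we determine the largest possible Hausdorff dimension of the set of initial data at which local uniqueness fails. For $d\ge2$ and $1/2\le\alpha<1$ it equals $2d+1-2\alpha$.
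\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The branching set}
Let $0<\alpha<1$, let $F:\R^d\to\R^d$ be locally of class $C^\alpha$, and consider
\begin{equation}\label{newton}
\ga''=F(\ga),\qquad (\ga(0),\ga'(0))=z\in\R^{2d}.
\end{equation}
Solutions exist by Peano's theorem. We say that \emph{local uniqueness} holds at $z$ if there is $T>0$ such that any two solutions agree on $[0,T]$, as far as both are defined. The remaining points of phase space form the \emph{branching set} $\fB$. The same definition applies to the geodesic equation
\begin{equation}\label{geod}
\ga_i''=-\sum_{j,k}\Ga^i_{jk}(\ga)\,\ga_j'\ga_k'
\end{equation}
of a metric of class $C^{1,\alpha}$ on a $d$-dimensional manifold.

For $F(x)=|x_1|^\alpha e_1$ the branching set is the plane $x_1=v_1=0$, of codimension two. We ask how large $\fB$ can be in general.

\begin{thm}\label{main}
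Let $d\ge2$ and $1/2\le\alpha<1$.

(i) For every force of class $C^\alpha$, and for every Riemannian or semi-Riemannian metric of class $C^{1,\alpha}$,
\begin{equation}\label{dimbound}
\dim_H\fB\le 2d+1-2\alpha .
\end{equation}

(ii) Equality holds in \eqref{dimbound} for some force $F=\nabla U$ with $U\in C^{1,\alpha}(\R^d)$, and for some Riemannian metric of class $C^{1,\alpha}$ on $\R^d$.
\end{thm}

The examples for $\alpha=1/2$ also serve for smaller exponents. Hence the least possible codimension of $\fB$ is $\max\{2\alpha-1,0\}$ for every $0<\alpha<1$. The theorem concerns the points at which branching takes place. It makes no assertion about the dimension of the set of data whose trajectories reach $\fB$ at a later time.

\subsection{Background and earlier work}

\subsubsection*{Motivation}
Hartman and Wintner \cite{Ha,HW} showed that the local theory of geodesics breaks down below $C^{1,1}$. In particular, geodesics of a $C^{1,\alpha}$ metric can branch for any $\alpha<1$; see the survey \cite{SS}. Branching is an obstacle in Lorentzian geometry of low regularity, cf.\ \cite{KOSS}. In the classical examples it is confined to a submanifold of the tangent bundle, and one would like to know to what extent the regularity of the metric alone forces it to be rare.

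\subsubsection*{Previous results}
We know of no published upper bound for the size of $\fB$ under a H\"older hypothesis alone, for any $\alpha<1$ and $d\ge2$. The closest results are the following.

\smallskip
(i) The theory of DiPerna and Lions \cite{DL}, Bouchut \cite{Bo} and Ambrosio \cite{Am} gives a unique measure preserving flow when the force has one derivative in $L^1$, or is of bounded variation.

\smallskip
(ii) Champagnat and Jabin \cite{CJ} went below one derivative by integrating the oscillations of $F$ along trajectories. For $F\in H^{3/4}\cap L^\infty$ they obtained a flow which is unique among limits of regularizations. They showed that estimates of their type require half a derivative, left open whether $3/4$ is optimal, and pointed out that uniqueness among all solutions is unknown.

\smallskip
(iii) Uniqueness of a measure preserving flow does not control the individual trajectories. For first order systems with divergence free fields in $W^{1,p}$, almost every trajectory is unique if $p$ exceeds the dimension \cite{CC}. This can fail if $p$ is less than the dimension, although the flow remains unique \cite{BCD,PS,Ku}.

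\smallskip
(iv) In the presence of randomness, uniqueness among all solutions has been proved by averaging the vector field along a path and its perturbations. See Davie \cite{Da}, Catellier and Gubinelli \cite{CG}, and, for random H\"older fields, Colombo, Hess-Childs and Rowan \cite{CHR}. We use this principle in \S\ref{secupper}, but our coefficients are deterministic and arbitrary.

\subsection{Towards an estimate for families of curves}
Let $F_r$ be the part of $F$ with frequencies of size $1/r$, so that $|\nabla F_r|\lc r^{\alpha-1}$. Integration over line segments gains half a derivative in $L^2$; this is the dual form of the averaging lemma in \cite{GLPS}. Therefore the segments on which the integral of $\nabla F_r$ exceeds $1$ form a proportion $O(r^{2\alpha-1})$ of all segments. This suggests \eqref{dimbound}.

There are two difficulties. First, trajectories are not lines, and they depend on their data in at best a Lipschitz fashion. Second, to trap \emph{all} solutions starting in a cube of side $\rho$ we must control $F_r$, for $r$ much smaller than $\rho$, along the worst curve from that cube. The worst curves form a sparse family, which an $L^2$ estimate does not see. We shall cut them into short pieces on which $L^2$ theory applies again. This requires an incidence bound of the kind proved by Guth, Solomon and Wang \cite{GSW} for well spaced straight tubes in two and three dimensions. Our argument for it counts configurations involving two time slices, as in Katz and Tao \cite{KT}, and iterates the resulting inequality over scales. A related use of submodularity at several scales occurs in B\'enard and He \cite{BH}.

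\section*{Selected notation}
\begin{itemize}
\item $|\cdot|$ is the maximum norm. A \emph{dyadic number} is an integer power of $2$.
\item For a $C^1$ curve $\ga$ we put $z_\ga(t)=(\ga(t),\ga'(t))$. The left endpoint of an interval $I$ is $t_I$. Families of curves are counted with multiplicity.
\item An \emph{$(a,w)$-box} is the product of a dyadic cube of side $a$ in the position variable and a dyadic cube of side $w$ in the velocity variable.
\item The \emph{spectrum} of $g(t,x)$ refers to the Fourier transform in $x$. We write $\phi_r(x)=r^{-d}\phi(x/r)$ and $\varpi(x)=(1+|x|)^{-d-1}$.
\item $\mathcal H^\nu_\infty$ is $\nu$-dimensional Hausdorff content.
\item Constants implicit in $\lc$ may depend on the dimensions and on the parameters fixed in the statement at hand, but never on scales or on the family of curves.
\end{itemize}

\section{Statements of the main results}

\subsection{The upper bound}
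Both \eqref{newton} and \eqref{geod} are of the form
\begin{equation}\label{ode}
\ga''(t)=A(t,z_\ga(t))\,G(t,\ga(t)),
\end{equation}
with a matrix $A$ and a vector $G$. A solution is a curve with Lipschitz derivative which satisfies \eqref{ode} almost everywhere. Let $\fB_T$ be the set of initial data admitting two different solutions on $[0,T]$.

\begin{thm}\label{upper}
Let $d\ge1$ and $1/2<\alpha<1$. Let $A$ be bounded and Lipschitz on $[0,1]\times\R^{2d}$, and let $G$ be a Borel function with $\sup_t\|G(t,\cdot)\|_{C^\alpha(\R^d)}<\infty$. If $2d+1-2\alpha<\nu<2d$ and $\Omega\subset\R^{2d}$ is bounded, then
\[
\mathcal H^\nu_\infty(\fB_T\cap\Omega)\lc T^3,\qquad 0<T\le1 .
\]
\end{thm}

\subsection{The examples}
For a function $U(t,y)$ on $\R^2$ and $1/2\le E\le1$ consider the scalar equations
\begin{subequations}\label{graph}
\begin{align}
y''&=U_y(t,y),\label{grapha}\\
y''&=\frac{1+y'^2}{2(E+U)}\,(U_y-y'U_t).\label{graphb}
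\end{align}
\end{subequations}

\begin{thm}\label{lower}
Let $1/2\le\alpha<1$. There are a set $S\subset(0,1)$ of positive measure, a compact set $V\subset[0,1]$ with $\dim_HV\ge2-2\alpha$, and $U\in C^{1,\alpha}(\R^2)$ with $|U|\le1/4$ and $U=0$ on $S\times\R$, such that the following holds. For all $t_0\in S$, $y_0\in\R$, $c\in V$ and $E\in[1/2,1]$, each of the equations \eqref{graph} has two solutions with $y(t_0)=y_0$, $y'(t_0)=c$ which differ along a sequence of times decreasing to $t_0$.
\end{thm}

Equation \eqref{grapha} shows that the range of $\nu$ in Theorem \ref{upper} is sharp for $d=1$ as well.

\begin{proof}[Proof of Theorem \ref{main}, given Theorems \ref{upper} and \ref{lower}]
Part (i) is trivial for $\alpha=1/2$. For $\alpha>1/2$ it is a local statement, so we may cut off the coefficients and apply Theorem \ref{upper}. All solutions then extend to $[0,1]$, and $\fB\subset\fB_T$ for every $T$. This gives \eqref{dimbound}.

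For (ii) let first $d=2$, with coordinates $(x_1,x_2)=(t,y)$. Parametrize the graph of a solution of \eqref{graphb} so that $(\dot x_1^2+\dot x_2^2)/2=E+U$. This relation gives the tangential component of $\ddot x=\nabla U$, and \eqref{graphb} gives the normal component. Hence $\fB$ contains all $(x,v)$ with $x\in S\times\R$, $v_1>0$, $v_2/v_1\in V$ and $1\le v_1^2+v_2^2\le2$. This set has dimension at least $3+(2-2\alpha)$.

For $E=1/2$, \eqref{graphb} is also the equation of the unparametrized geodesics of the metric $(1+2U)(dx_1^2+dx_2^2)$, so the same conclusion holds for this metric. For $d>2$ take the product with free motion in $\R^{d-2}$.
\end{proof}

\subsection{Integrals along well spaced curves}

\begin{defn}
A finite family $\Ga$ of $C^1$ curves in $\R^d$ is \emph{$(\eta,\rho)$-flat} on an interval $I\subset[0,1]$ if the difference $\delta$ of any two members satisfies
\begin{equation}\label{flat}
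|\delta'(t)-\delta'(s)|\le\eta|z_\delta(s)|+\rho,\qquad s,t\in I .
\end{equation}
\end{defn}

We always have $\eta\le1/10$. Integration of \eqref{flat} then gives, for $w\ge\rho$ and $\tau\le1$,
\begin{gather}
|\delta(s)|\lc\tau w,\ |\delta'(s)|\lc w,\ |t-s|\le\tau
\quad\Longrightarrow\quad |\delta(t)|\lc\tau w,\ |\delta'(t)|\lc w,\label{F1}\\
|\delta(s)|\le a,\ |\delta(t)|\le a
\quad\Longrightarrow\quad |\delta'(s)|\lc a|t-s|^{-1}+\rho.\label{F2}
\end{gather}
Theorem \ref{upper} rests on the following inequality.

\begin{thm}\label{xray}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all $L\ge1$ and all dyadic $r\le\rho\le1$. Let $\Ga$ be $(\eta,L\rho)$-flat on $[0,1]$, with $|z_\ga|\le L$ for $\ga\in\Ga$, and suppose that each $(\rho,\rho)$-box contains $z_\ga(0)$ for at most $L$ curves. If $|g|\le1$ and $g$ has spectrum in $\{(2r)^{-1}\le|\xi|\le2/r\}$, then
\begin{equation}\label{xrayest}
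\sum_{\ga\in\Ga}\ \sup_{0\le t\le1}\Big|\int_0^tg(s,\ga(s))\,ds\Big|
\le C_{d,\eps,L}\;\rho\,r^{-\frac12-\eps}\,\big(\rho^{-2d}\,\#\Ga\big)^{1/2}.
\end{equation}
\end{thm}

The two ingredients of its proof are given in \S\ref{secL2} and \S\ref{secdec}, and they are combined in \S\ref{secxray}. Theorems \ref{upper} and \ref{lower} are proved in \S\ref{secupper} and \S\ref{seclower}.

\section{A basic $L^2$ estimate}\label{secL2}

In this section $g$ has spectrum in
\begin{equation}\label{annulus}
\{(4r)^{-1}\le|\xi|\le4/r\}.
\end{equation}

\begin{prop}\label{L2}
For every $\eps>0$ there is $\eta\in(0,1/10)$ with the following property. Let $r\le w\le1$ be dyadic and $|I|=r/w$. Let $\Ga$ be $(\eta,w)$-flat on $I$, with $|\ga'|\le L$, and suppose that each $(r,w)$-box contains $z_\ga(t_I)$ for at most $m$ curves. Then
\begin{equation}\label{L2est}
(rw)^d\sum_{\ga\in\Ga}\Big|\int_Ig(t,\ga(t))\,dt\Big|^2
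\le C_{d,\eps,L}\,w^{-\eps}\,m\,r\,\|g\|_{L^2(I\times\R^d)}^2 .
\end{equation}
\end{prop}

We first show how to remove a small perturbation of a curve. For integers $k\ge0$ and $\zeta\in\R^d$ put
\[
g_{k,\zeta}(t,x)=\cos\big(\pi k(t-t_I)/|I|\big)\,g(t,x+\zeta).
\]
These functions have spectrum in \eqref{annulus}, and their $L^2$ norms do not exceed that of $g$.

\begin{lemma}\label{perturb}
Let $\sigma,h$ be $C^1$ curves with $|h|\le4r$ and $|h'|\le4r/|I|$ on $I$. Then
\[
\Big|\int_Ig(t,\sigma+h)\,dt\Big|^2\le C_d\sum_{k\ge0}\frac1{1+k^2}\int\Big|\int_Ig_{k,\zeta}(t,\sigma)\,dt\Big|^2\varpi_r(\zeta)\,d\zeta .
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\phi$ with $\widehat\phi=1$ on $\{|\xi|\le4\}$. Then
\[
g(t,\sigma+h)=\int g(t,\sigma+\zeta)\,a_\zeta(t)\,d\zeta,\qquad a_\zeta(t)=\phi_r(h(t)-\zeta).
\]
Since $|a_\zeta|+|I||a_\zeta'|\lc\varpi_r(\zeta)$, the coefficients of the cosine series of $a_\zeta$ on $I$ satisfy $\sum_k(1+k^2)|a_{\zeta,k}|^2\lc\varpi_r(\zeta)^2$. Insert this series and apply the Cauchy--Schwarz inequality in $k$ and then in $\zeta$.
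\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
Let $K\ge16$ be dyadic and $\eta=1/K$. Let $X(w)$ be the best constant that can replace $C_{d,\eps,L}w^{-\eps}$ in \eqref{L2est}.

Suppose $w>1/K$. Then $|I|\le Kr$, so at any time a cube of side $r$ contains $O_{K,L}(m)$ of the points $\ga(t)$. As $g$ is band limited,
\[
\sum_\ga|g(t,\ga(t))|^2\lc_{K,L}m\,r^{-d}\|g(t,\cdot)\|_2^2,
\]
and the Cauchy--Schwarz inequality in $t$ gives $X(w)\lc_{K,L}1$. It now suffices to prove
\begin{equation}\label{recursion}
X(w)\le C_d\,X(Kw),\qquad w\le1/K,
\end{equation}
with $C_d$ independent of $K$, and to choose $K$ with $K^\eps\ge C_d$. In the rest of the proof constants depend only on $d$.

Put $W=Kw$. Group the curves according to the $(Kr,W)$-box $Q$ containing $z_\ga(t_I)$, and choose one curve $\ga_Q$ from each nonempty group. For $J\subset I$ let
\[
Y^Q_J(y,v)=\int_Jg\big(t,\ga_Q(t)+y+(t-t_I)v\big)\,dt .
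\]
Let $\ga$ belong to the group of $Q$, and let $\delta=\ga-\ga_Q$. By \eqref{flat}, $|\delta'(t)-\delta'(t_I)|\le2w$. Therefore, whenever $|y-\delta(t_I)|\le r$ and $|v-\delta'(t_I)|\le w$, the curve $h=\delta-y-(t-t_I)v$ satisfies the hypothesis of Lemma \ref{perturb}. We apply the lemma and integrate over these $(y,v)$. As $\ga$ runs through the group, the regions of integration overlap $O(m)$ times. After renaming $g_{k,\zeta}$ as $g$, we see that \eqref{recursion} follows from
\begin{equation}\label{affine}
\sum_Q\iint_{|y|\le2Kr,\ |v|\le2W}|Y_I^Q(y,v)|^2\,dy\,dv\lc X(W)\,r\,\|g\|^2_{L^2(I\times\R^d)} .
\end{equation}

Divide $I$ into $K$ intervals $J$ of length $r/W$. Let $\chi$ be a Schwartz function with $\widehat\chi$ supported in $\{|\xi|\le1\}$ and $|\chi|\ge1$ on $\{|x|\le2\}$. The Fourier transform of $Y_J^Q$ is supported on points $(\xi,(t-t_I)\xi)$ with $t\in\overline J$ and $\xi$ in \eqref{annulus}. Hence that of $\chi(y/Kr)\chi(v/W)Y^Q_J$ is supported on points $(\xi_1,\xi_2)$ with
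\[
|\xi_1|\ge(8r)^{-1},\qquad|\xi_2-(t-t_I)\xi_1|\le2/W\quad\text{for some }t\in\overline J .
\]
A point $(\xi_1,\xi_2)$ determines $t$ up to $O(r/W)$, so these sets have bounded overlap. By Plancherel's theorem the left side of \eqref{affine} is
\begin{equation}\label{afterorth}
\lc\sum_J\sum_Q\iint|Y_J^Q(y,v)|^2\,\varpi\Big(\frac y{Kr}\Big)\varpi\Big(\frac vW\Big)dy\,dv
\lc\sum_J(rW)^d\sup_{y,v}\sum_{Q,j}|Y_J^Q(y+rj,v)|^2 .
\end{equation}
Here $j$ runs over $\{0,\dots,K-1\}^d$. In the second step we averaged over the translations $y\mapsto y+rj$, which change the weight by a bounded factor.

The family $\{\ga_Q+rj\}_{Q,j}$ is $(\eta,W)$-flat, because $\eta Kr+w\le W$. Suppose that $\ga_Q+rj$ and $\ga_{Q'}+rj'$ lie in the same $(r,W)$-box at time $t_J$. By \eqref{F1} with $\tau=|I|$, the positions and velocities of $\ga_Q$ and $\ga_{Q'}$ at time $t_I$ differ by $O(Kr)$ and $O(W)$. Given $(Q,j)$, this leaves $O(1)$ choices of $Q'$, and then $O(1)$ choices of $j'$.

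We may thus apply the definition of $X(W)$ to this family, the interval $J$, and the function $g(t,x+y+(t-t_I)v)$. The term of \eqref{afterorth} with index $J$ is then $\lc X(W)\,r\|g\|^2_{L^2(J\times\R^d)}$. Summation over $J$ proves \eqref{affine}.
\end{proof}

\section{A decomposition of well spaced families}\label{secdec}

Let $H=2^q$ with an integer $q\ge1$, and let $\cI_n$ be the partition of $[0,1)$ into intervals of length $H^{-n}$. We shall use a smoothed version of $\max\{a,b\}^d$, namely
\[
M(a,b)=(a^\lambda+b^\lambda)^{d/\lambda},\qquad\lambda=q^{-2}.
\]
It is increasing in each variable and homogeneous of degree $d$. Moreover
\begin{gather}
\max\{a,b\}^d\le M(a,b)\le2^{dq^2}\max\{a,b\}^d,\label{M1}\\
M(au,b)\,M(a/u,b)\le e^{d}M(a,b)^2,\qquad1\le u\le H.\label{M2}
\end{gather}
Indeed, the left side of \eqref{M2} divided by $M(a,b)^2$ is at most $\cosh(\frac\lambda2\ln u)^{2d/\lambda}\le\exp(\frac{d\lambda}4\ln^2u)$.

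\begin{prop}\label{dec}
Let $\rho\le1$ be dyadic, let $\Ga$ be $(1/10,\rho)$-flat on $[0,1]$, and suppose that each $(\rho,\rho)$-box contains $z_\ga(0)$ for at most $L$ curves. For a sufficiently large $C_d$ put
\[
\Lambda=C_d\,q^2\log_2(2/\rho),\qquad B_n=C_d\,LH^{2d}\Lambda^n .
\]
There are functions $b_I:\Ga\to\{1,2,4,\dots\}$, $I\in\bigcup_n\cI_n$, with $b_J\ge b_I$ for $J\subset I$, such that the following holds for all $n\ge0$.

(i) $\displaystyle\sum_{I\in\cI_n}\sum_{\ga\in\Ga}b_I(\ga)\le(\Lambda H)^n\,\#\Ga$.

(ii) Let $I\in\cI_n$, and let $b\ge1$ and $w\in[\rho,1]$ be dyadic. Then each $(|I|w,w)$-box contains $z_\ga(t_I)$ for at most $B_nM(|I|w^2\rho^{-2},b)$ curves with $b_I(\ga)=b$.
\end{prop}

For $n=0$ we take $b_{[0,1)}=1$. Then (ii) holds because a $(w,w)$-box contains at most $L(w/\rho)^{2d}$ initial points. Note also that (ii) is automatic at every level when $w<H\rho$: by \eqref{F1} the curves in question start in a cube of side $O(H\rho)$, and $M\ge1$.

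Now suppose that $b_I$ has been defined for $I\in\cI_n$. Fix $I$ and $b$, and write $\tau=|I|$ and $P=\{\ga:b_I(\ga)=b\}$. By \eqref{F1}, the bound (ii) holds at every time in $I$, up to a factor depending on $d$.

Fix a dyadic $w\in[H\rho,1]$ and put $a=\tau w^2/(H\rho^2)$. A \emph{cell} consists of an interval $J\in\cI_{n+1}$, $J\subset I$, and a $(\tau w/H,w)$-box. Its \emph{members} are the $\ga\in P$ for which $z_\ga(t_J)$ lies in the box, and its \emph{time} is $t_J$. For dyadic $u\in[1,H]$ a cell is \emph{$u$-rich} if it has more than
\[
N=C_1q^{1/2}B_nM(a,bu)
\]
members, where $C_1=C_1(d)$ is large.

\begin{lemma}\label{rich}
No cell is $H$-rich. For every $u$, there are at most $16Hu^{-1}\#P$ incidences between curves and $u$-rich cells.
\end{lemma}

\begin{proof}
The box of a cell is the union of $H^d$ boxes of size $(\tau w/H,w/H)$. So the cell has $\lc H^dB_nM(a/H,b)=B_nM(a,bH)$ members, which proves the first assertion.

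Put $D=8H/u$, and suppose that there are more than $2D\,\#P$ incidences. Repeatedly delete a curve which lies in fewer than $D$ remaining rich cells, or a cell which has kept fewer than half of its members. Each kind of deletion removes, in total, less than half of the incidences. We are left with $e>0$ incidences, such that every remaining curve $\ga$ lies in $\deg\ga\ge D$ remaining cells, and every remaining cell has at least $N/2$ remaining members. From now on we work in this configuration.

Consider chains $(\ga_1,Z,\ga,Z',\ga_2)$, where $\ga_1,\ga\in Z$ and $\ga,\ga_2\in Z'$, and where the times of the cells $Z,Z'$ differ by at least $\tau/u$. Let $\Sigma$ be the sum of $1/\deg\ga_2$ over all chains. A curve lies in at most one cell at each time. Hence, given $\ga\in Z'$, there are at least $\deg\ga-2H/u\ge\frac12\deg\ga$ admissible cells $Z$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Slow}
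\Sigma\ge\frac N4\sum_{Z'}\Big(\sum_{\ga\in Z'}\deg\ga\Big)\Big(\sum_{\ga_2\in Z'}\frac1{\deg\ga_2}\Big)
\ge\frac N4\sum_{Z'}(\#Z')^2\ge\frac{N^2e}8 .
\end{equation}

For an upper bound fix the incidence $(\ga_1,Z)$ and a dyadic $\Delta\in[1/u,1]$. Consider the chains for which the times $s,s'$ of $Z,Z'$ satisfy $\Delta\tau\le|s-s'|<2\Delta\tau$. By \eqref{F1}, the positions and velocities of $\ga_1$ and $\ga_2$ at time $s$ differ by $O(\Delta\tau w)$ and $O(w)$. This confines $z_{\ga_2}(s)$ to $O(\Delta^{-d})$ boxes of size $(\tau\Delta w,\Delta w)$. As $\Delta w\ge\rho$, the number of possible $\ga_2$ is
\[
\lc\Delta^{-d}B_nM(aH\Delta^2,b).
\]
Given $\ga_2$, there are at most $\deg\ga_2$ choices of $Z'$, and this factor cancels the weight. Finally, by \eqref{F2}, the velocities at time $s$ of two curves in $Z\cap Z'$ differ by $O(w/(H\Delta))$. So these curves lie in $O(\Delta^{-d})$ boxes of size $(\tau w/H,w/H)$, and the number of possible $\ga$ is
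\[
\lc\Delta^{-d}B_nM(a/H,b).
\]
We use \eqref{M2}, with $H\Delta$ in place of $u$, and then homogeneity:
\[
\Sigma\lc eB_n^2\sum_\Delta\Delta^{-2d}M(a\Delta,b)^2=eB_n^2\sum_\Delta M(a,b/\Delta)^2\lc e\,q\,B_n^2M(a,bu)^2 .
\]
This contradicts \eqref{Slow} if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dec}, conclusion]
For $\ga\in P$ and $J\in\cI_{n+1}$, $J\subset I$, let $u(\ga,J)$ be the least dyadic $u\in[1,H]$ such that $\ga$ lies in no $u$-rich cell with time $t_J$, for any $w\in[H\rho,1]$. Put $b_J(\ga)=b\,u(\ga,J)$. There are at most $\log_2(2/\rho)$ values of $w$, so Lemma \ref{rich} gives
\[
\sum_{J\subset I}\sum_{\ga\in P}u(\ga,J)\le H\#P+\sum_{u<H}2u\cdot16Hu^{-1}\log_2(2/\rho)\,\#P\le\Lambda H\,\#P .
\]
Multiplying by $b$ and summing over $b$ and $I$ yields (i) at level $n+1$.

For (ii) fix $J$, a $(|J|w,w)$-box with $w\ge H\rho$, and a value $b'$. Curves with $b_J=b'$ come from at most $q+1$ values $b$ of $b_I$. If a curve in the box has $b_I=b$ and $b_J=b'$, then its cell is not $(b'/b)$-rich, and so has at most $C_1q^{1/2}B_nM(a,b')$ members. The total is at most $\Lambda B_nM(a,b')$, and $a=|J|w^2\rho^{-2}$.
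\end{proof}

\section{Proof of Theorem \ref{xray}}\label{secxray}

Take $\eta$ from Proposition \ref{L2}. Enlarging $\rho$ by a constant factor, and changing $L$, we may assume that $\Ga$ is $(\eta,\rho)$-flat. Since $\#\Ga\lc\rho^{-2d}$, we have
\begin{equation}\label{trivial}
\#\Ga\lc(\rho^{-2d}\#\Ga)^{1/2}.
\end{equation}
Thus \eqref{xrayest} is trivial unless $r$ is small and $\rho^2\le r$, which we assume.

\subsection{A stopping time argument}
We first let $g$ have spectrum in \eqref{annulus}, with $\|g\|_\infty+\|g\|_{L^2([0,1]\times\R^d)}\lc1$, and prove
\begin{equation}\label{nosup}
\sum_{\ga\in\Ga}\Big|\int_0^1g(t,\ga(t))\,dt\Big|\lessapprox\rho\,r^{-\frac12-\frac\eps2}(\rho^{-2d}\#\Ga)^{1/2}.
\end{equation}
Here $\lessapprox$ allows a factor which is $O(r^{-\eps'})$ for every $\eps'>0$.

Apply Proposition \ref{dec} with $q=\lceil(\log_2\frac1r)^{1/3}\rceil$, and let $n_*$ be the largest $n$ with $rH^n\le1$. Then $n_*\le(\log_2\frac1r)^{2/3}$, so $H$, $2^{dq^2}$, $\Lambda^{n_*}$ and $B_{n_*}$ are all $\lessapprox1$. For $0\le n\le n_*$ put
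\[
w_n=rH^n,\qquad a_n=rw_n\rho^{-2}.
\]
We say that $\ga$ \emph{stops} at $I\in\cI_n$, $n\le n_*$, if $b_I(\ga)\le a_n$ and the corresponding inequality fails for all larger intervals containing $I$. Let $\Ga_I$ be the family of curves which stop at $I$.

If $\Ga_I$ is nonempty then $a_n\ge1$, and so $w_n\ge\rho$. By Proposition \ref{dec}(ii) and \eqref{M1}, each $(r,w_n)$-box contains $z_\ga(t_I)$ for $\lessapprox a_n^d$ curves of $\Ga_I$. Proposition \ref{L2} therefore gives
\begin{equation}\label{stop1}
\sum_{I\in\cI_n}\sum_{\ga\in\Ga_I}\Big|\int_Ig(t,\ga(t))\,dt\Big|^2\lessapprox\rho^{-2d}r^{1-\eps}.
\end{equation}
For $n\ge1$ and $\ga\in\Ga_I$ we have $b_I(\ga)>a_{n-1}=a_n/H$, by the monotonicity of $b_I$. Hence Proposition \ref{dec}(i) shows that
\begin{equation}\label{stop2}
\sum_{I\in\cI_n}\#\Ga_I\lessapprox H^na_n^{-1}\#\Ga=\rho^2r^{-2}\#\Ga .
\end{equation}
This also holds for $n=0$, because $r\le\rho$. By the Cauchy--Schwarz inequality, \eqref{stop1} and \eqref{stop2} bound the contribution of all stopping intervals by the right side of \eqref{nosup}.

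The times not covered by the stopping intervals of $\ga$ lie in intervals $I\in\cI_{n_*}$ with $b_I(\ga)>a_{n_*}\ge r/(H\rho^2)$. By Proposition \ref{dec}(i), their measure, summed over $\ga$, is $\lessapprox\rho^2r^{-1}\#\Ga\le\rho r^{-1/2}\#\Ga$. In view of \eqref{trivial} this proves \eqref{nosup}.

\subsection{Conclusion of the proof}
The Fourier coefficients of $\mathbf 1_{[0,t]}$ on $[0,1]$ are $O((1+|k|)^{-1})$, uniformly in $t$. Truncating the series at $|k|\le1/r$ we get, for bounded $g$,
\[
\sup_t\Big|\int_0^tg(s,\ga(s))\,ds\Big|\lc r^{1/2}\|g\|_\infty+\sum_{|k|\le1/r}\frac1{1+|k|}\Big|\int_0^1e^{2\pi iks}g(s,\ga(s))\,ds\Big| .
\]
Since $r^{1/2}\le\rho r^{-1/2}$, \eqref{nosup} implies \eqref{xrayest} for the class of $g$ just considered.

Now let $g$ be as in the theorem. Choose a Schwartz function $\chi(x)$ with spectrum in $\{|\xi|\le1/4\}$ and $\chi\ge1$ on $\{|x|\le L\}$. Then $\chi g$ belongs to that class. The function $s\mapsto1/\chi(\ga(s))$ has bounded $C^1$ norm, so an integration by parts transfers the estimate from $\chi g$ to $g$. \qed

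\section{Proof of Theorem \ref{upper}}\label{secupper}

Fix $\eps>0$ with $\nu>2d+1-2\alpha+4\eps$. Since $\nu<2d$, we also have $2\alpha-1-4\eps>0$.

\begin{prop}\label{small}
There is $\theta>0$, depending only on the dimensions, on $\eps$ and on the bounds for $A$, with the following property. If $|G|\le\theta$ and $|G(t,x)-G(t,y)|\le\kappa|x-y|^\alpha$, then $\fB_1\cap[0,1)^{2d}$ is covered by dyadic cubes whose side lengths $\rho_i$ satisfy $\sum_i\rho_i^\nu\lc\kappa^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}, given Proposition \ref{small}]
The sets $\fB_T$ increase with $T$, so we may take $T$ dyadic and small. Cover $\Omega$ by $O(T^{-d})$ boxes of size $(T,1)$. For the box with corner $(x_0,v_0)$ substitute
\[
\ga(Ts)=x_0+Tsv_0+Ty(s),\qquad0\le s\le1 .
\]
Then $y$ solves an equation of the form \eqref{ode}, with $A$ obeying uniform bounds, and with $G$ replaced by $TG(Ts,x_0+Tsv_0+Ty)$. Proposition \ref{small} applies with $\kappa\lc T^{1+\alpha}$. A cube of side $\rho_i$ corresponds to $T^{-d}$ cubes of side $T\rho_i$ in the original variables. Hence
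\[
\mathcal H^\nu_\infty(\fB_T\cap\Omega)\lc T^{\nu-2d}\,T^{2+2\alpha}\le T^3 .\qedhere
\]
\end{proof}

\subsection{Regular cubes}
Let $\phi$ be a real Schwartz function with $\widehat\phi=1$ on $\{|\xi|\le1\}$ and $\widehat\phi=0$ on $\{|\xi|\ge2\}$. For dyadic $r$ let $P_rG=\phi_r*G$, with convolution in $x$, and let $G_r=P_rG-P_{2r}G$. We put $P_0G=G$. Then
\begin{equation}\label{LP}
|G_r|+r|\nabla G_r|\lc\kappa r^\alpha .
\end{equation}
A solution of \eqref{ode} with $G$ replaced by $P_rG$ is called an \emph{$r$-solution}.

Let $Q\subset[0,1)^{2d}$ be a dyadic cube with side $\rho$ and lower corner $z_Q$. Let $\ga_Q$ be the $2\rho$-solution with initial datum $z_Q$, and put
\[
\cT_Q=\{\sigma\in C^1([0,1];\R^d):\ |z_\sigma-z_{\ga_Q}|\le12\rho\text{ on }[0,1]\}.
\]
We call $Q$ \emph{regular} if, for all $\sigma\in\cT_Q$ and $t\in[0,1]$,
\begin{subequations}\label{reg}
\begin{align}
\Big|\int_0^tG_r(s,\sigma(s))\,ds\Big|&\le\theta\rho\,r^\eps\qquad\text{for all dyadic }r\le\rho,\label{rega}\\
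\Big|\int_0^t\nabla G_\rho(s,\sigma(s))\,ds\Big|&\le\theta\rho^\eps .\label{regb}
\end{align}
\end{subequations}
We call $Q$ \emph{good} if $Q$ and all its ancestors in $[0,1)^{2d}$ are regular.

\begin{lemma}\label{trap}
Let $\theta$ be small and let $Q$ be a good cube of side $\rho$. Let $\sigma$ be an $r_0$-solution, $0\le r_0\le2\rho$, with $|z_\sigma(0)-z_Q|\le2\rho$. Then $\delta=\sigma-\ga_Q$ satisfies
\[
|\delta'(t)-\delta'(0)|\le C\theta\rho,\qquad|z_\delta(t)|\le5\rho,\qquad0\le t\le1,
\]
with $C$ independent of $\theta$ and $Q$.
\end{lemma}

\begin{proof}
We use induction on the generation of $Q$. If $Q$ has a parent $Q^+$, the lemma for $Q^+$ shows that $|z_{\ga_Q}-z_{\ga_{Q^+}}|\le10\rho$, whence $\cT_Q\subset\cT_{Q^+}$. Thus $\cT_Q\subset\cT_{Q'}$ for every ancestor $Q'$.

Suppose that $|z_\delta|\le6\rho$ on $[0,t_1]$. If $\delta|_{[0,t_1]}$ is continued to $[0,1]$ along its tangent line, then $\ga_Q+u\delta\in\cT_Q$ for $0\le u\le1$. For $t\le t_1$ we have
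\begin{align*}
R(t)&:=\int_0^t\big(P_{r_0}G(s,\sigma)-P_{2\rho}G(s,\ga_Q)\big)\,ds\\
&=\sum_{r_0\le r\le\rho}\int_0^tG_r(s,\sigma)\,ds
+\sum_{2\rho\le r\le1}\int_0^1\!\!\int_0^t\nabla G_r(s,\ga_Q+u\delta)\,\delta(s)\,ds\,du\\
&\qquad+\int_0^t\big(P_2G(s,\sigma)-P_2G(s,\ga_Q)\big)\,ds .
\end{align*}
The first sum is $O(\theta\rho)$ by \eqref{rega}. In the second sum we integrate by parts in $s$ and use \eqref{regb} for the ancestor of side $r$; the term with index $r$ is $O(\theta r^\eps\rho)$. The last integral is $O(\theta\rho)$ because $|\nabla P_2G|\lc\theta$. So $|R|\lc\theta\rho$ on $[0,t_1]$.

Now
\[
\delta'(t)-\delta'(0)=\int_0^t\big(A(s,z_\sigma)-A(s,z_{\ga_Q})\big)P_{r_0}G(s,\sigma)\,ds+\int_0^tA(s,z_{\ga_Q})\,R'(s)\,ds .
\]
The first integral is $O(\theta\rho)$. So is the second, after an integration by parts, since $s\mapsto A(s,z_{\ga_Q}(s))$ is uniformly Lipschitz. It follows that $|z_\delta|\le4\rho+C\theta\rho\le5\rho$ on $[0,t_1]$. By continuity we may take $t_1=1$.
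\end{proof}

\subsection{Proof of Proposition \ref{small}}
Suppose that all dyadic cubes containing $z$ are regular. By Lemma \ref{trap}, any two solutions starting at $z$ stay within $10\rho$ of each other for every $\rho$, so $z\notin\fB_1$. Let $\cQ_\rho$ be the collection of cubes of side $\rho$ all of whose proper ancestors are regular. Then $\fB_1\cap[0,1)^{2d}$ is covered by the irregular cubes in $\bigcup_\rho\cQ_\rho$.

Choose any curves $\sigma_Q\in\cT_Q$, with $Q$ in a subcollection of $\cQ_\rho$. We claim that they satisfy the hypotheses of Theorem \ref{xray}, with $L\lc1$, provided that $\theta$ is small. Only flatness needs proof.

Let $Q\ne Q'$, $D=|z_Q-z_{Q'}|$ and $\delta=\ga_Q-\ga_{Q'}$. The least dyadic number greater than $D$ lies between $2\rho$ and $\min\{2D,1\}$. The ancestor of $Q$ with this side length is good, and Lemma \ref{trap} for this ancestor applies to both $\ga_Q$ and $\ga_{Q'}$. Hence $|\delta'(t)-\delta'(0)|\lc\theta D$. For small $\theta$ this implies $|z_\delta(s)|\ge D/4$ for all $s$, and therefore
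\[
|\delta'(t)-\delta'(s)|\lc\theta|z_\delta(s)| .
\]
Replacing $\delta$ by $\sigma_Q-\sigma_{Q'}$ changes $z_\delta$ by at most $24\rho$. Thus $\{\sigma_Q\}$ is $(C\theta,C\rho)$-flat. We fix $\theta$ so that $C\theta\le\eta$, and the claim follows.

Let $N_{\rho,r}$ be the number of cubes in $\cQ_\rho$ for which \eqref{rega} fails for a given $r$. Choose for each of them a curve $\sigma_Q$ which violates it. Theorem \ref{xray}, applied to the components of $G_r$, and \eqref{LP} give
\[
N_{\rho,r}\,\theta\rho r^\eps\lc\kappa r^\alpha\cdot\rho r^{-\frac12-\eps}(\rho^{-2d}N_{\rho,r})^{1/2},
\qquad\text{so}\qquad N_{\rho,r}\lc\kappa^2\rho^{-2d}r^{2\alpha-1-4\eps}.
\]
The same argument with $\rho\nabla G_\rho$ gives this bound, with $r=\rho$, for the number of cubes violating \eqref{regb}. Summing over $r\le\rho$, we find that $\cQ_\rho$ contains $\lc\kappa^2\rho^{-2d+2\alpha-1-4\eps}$ irregular cubes. Multiplied by $\rho^\nu$, these bounds are summable over dyadic $\rho\le1$, by the choice of $\eps$. \qed

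\section{Proof of Theorem \ref{lower}}\label{seclower}

The potential will consist of short bursts of plane waves. A trajectory is kicked by the wave which travels at its own slope and hardly feels the others, as in the theory of separated resonances \cite{Ch}. Random signs keep the sum of the waves small.

\subsection{The potential}
Let $\beta=2-2\alpha\in(0,1]$. We fix a large $k_0$; implicit constants will not depend on it. Put
\[
u_k=2^{-k(k+1)/2},\qquad\ell_k=(k!)^{-2},\qquad\tau_k=4^{-k}\ell_k,\qquad\rho_k=u_k\tau_k,
\]
and, for $k\ge k_0$,
\[
m_k=\lfloor2^{\beta k}k^{-10}\rfloor\ge2,\qquad s_k=\frac{u_{k-1}}{km_k}\ge k^9u_k .
\]
Let $V_k$ be the set of sums $\sum_{j=k_0}^ki_js_j$ with integers $0\le i_j<m_j$, and let $V\subset[0,1]$ be the set of the corresponding infinite sums. Since $\sum_{j>k}m_js_j\le2u_k/k$, every point of $V$ is within $2u_k/k$ of $V_k$, and distinct points of $V_k$ are at least $k^9u_k/2$ apart. For $N_k=\#V_k$ and large $k_0$ we have
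\begin{equation}\label{Nk}
N_k\le u_k^{-\beta}(k!)^{-10},\qquad\lim_{k\to\infty}\frac{\log N_k}{\log(1/u_{k+1})}=\beta .
\end{equation}
The natural probability measure on $V$ gives mass at most $1/N_k$ to any interval of length $u_k$. By \eqref{Nk} and the mass distribution principle, $\dim_HV\ge\beta$.

For each $k$ we choose signs $\omega_c=\pm1$, $c\in V_k$, such that
\begin{equation}\label{signs}
\sup_{0\le t\le1}\Big|\sum_{c\in V_k}\omega_c\,c^je^{-ict/\rho_k}\Big|\lc kN_k^{1/2},\qquad j=0,1,2 .
\end{equation}
This is the Salem--Zygmund argument \cite{SZ}. The sums have derivatives bounded by $N_k/\rho_k$, so it suffices to control them at $O(N_k/\rho_k)=e^{O(k^2)}$ points. Random signs do so with positive probability, by Hoeffding's inequality.

Let $I_{k,n}=[n\ell_k,n\ell_k+\tau_k]$. We call $I_{k,n}\subset[0,1]$ a \emph{$k$-window} if it meets no $I_{j,n'}$ with $k_0\le j<k$. Windows are pairwise disjoint. Fix $\chi\in C_0^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. For $t$ in a $k$-window $[t_*,t_*+\tau_k]$ put
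\[
U_k(t,y)=\frac{u_k^2}{k^3}\,\chi\Big(\frac{t-t_*}{\tau_k}\Big)\sum_{c\in V_k}\omega_c\sin\frac{y-ct}{\rho_k},
\]
and let $U_k=0$ elsewhere. By \eqref{signs}, $|\nabla^jU_k|\lc u_k^2N_k^{1/2}\rho_k^{-j}$ for $j\le2$. Since $\beta/2=1-\alpha$, \eqref{Nk} gives
\[
\|U_k\|_{C^{1,\alpha}}\lc u_k^{1-\alpha}N_k^{1/2}\tau_k^{-1-\alpha}\le(k!)^{-5}\tau_k^{-2}=16^k/k! .
\]
Hence $U=\sum_{k\ge k_0}U_k$ converges in $C^{1,\alpha}$, and $|U|\le1/4$.

Let $S$ be the set of $t_0\in(0,1)$ with $\operatorname{dist}(t_0,\ell_{k-1}\Z)>\ell_k$ for all $k>k_0$. Its measure is at least $1-\sum_{k>k_0}2k^{-2}>0$. As $\tau_{k-1}\le\ell_k$, the set $S$ meets no $I_{k,n}$ with $k\ge k_0$. In particular $U=0$ on $S\times\R$.

\subsection{Crossing a window}

\begin{lemma}\label{kick}
Let $[t_*,t_*+\tau_k]$ be a $k$-window, and let $y$ solve one of the equations \eqref{graph} with $y'(t_*)=p$, $|p|\le2$. Then $y$ exists on the whole window, and $|y'-p|\lc k^{-3}u_k$ there. If $|p-c|\le k^{-1/2}u_k$ for some $c\in V_k$, then
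\[
y'(t_*+\tau_k)=p+\frac{u_k}{k^3}\Big(\Theta_c\,\omega_c\cos\frac{y(t_*)-ct_*}{\rho_k}+O(k^{-1/2})\Big),
\]
where $\Theta_c=1$ for \eqref{grapha} and $\Theta_c=(1+c^2)^2/(2E)\ge1/2$ for \eqref{graphb}.
\end{lemma}

\begin{proof}
We omit the subscript $k$, abbreviate $\chi((t-t_*)/\tau)$ to $\chi$, and put $\varphi_c(t)=(y(t)-ct)/\rho$. On the window $|U|\lc u^2N\le u$. As long as $|y'-p|\le u$, the equation reads
\[
y''=\frac u{k^3\tau}\sum_{c\in V_k}\Theta_c(p)\,\omega_c\,\chi\cos\varphi_c+O(u^2N/\tau),
\]
with $\Theta_c(p)=1$ for \eqref{grapha} and $\Theta_c(p)=(1+p^2)(1+cp)/(2E)$ for \eqref{graphb}. By \eqref{Nk}, the integral of the error term is $O(u(k!)^{-10})$.

From the identity $(p-c)\cos\varphi_c=\rho(\sin\varphi_c)'-(y'-p)\cos\varphi_c$ we obtain
\[
\Big|\int_{t_*}^t\chi\cos\varphi_c\,ds\Big|\lc\frac{\rho+u\tau}{|p-c|}=\frac{2u\tau}{|p-c|}.
\]
Sum this over all $c\in V_k$ except one nearest to $p$. By the separation of $V_k$, the result is $\lc\tau k^{-9}\log N\lc\tau k^{-7}$. The integral for the remaining $c$ is at most $\tau$. Thus $|y'-p|\lc k^{-3}u$, and by continuity this bound holds on the whole window.

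If $|p-c|\le k^{-1/2}u$, then $c$ is the nearest point, $\Theta_c(p)=\Theta_c+O(u)$, and $\varphi_c$ varies by $O(k^{-1/2})$ on the window. This gives the formula.
\end{proof}

\subsection{Conclusion of the proof}
Fix $t_0\in S$, $y_0\in\R$, $c\in V$ and one of the equations \eqref{graph}. For $k\ge k_0$ let $t_k$ be the least point of $\ell_k\Z$ greater than $t_0$. By the definition of $S$, the $t_k$ decrease strictly to $t_0$, and $[t_0,t_{k-1})$ meets no $I_{j,n}$ with $k_0\le j<k$. Consequently, for $k>k_0$, every point of $\ell_k\Z\cap[t_k,t_{k-1})$ is the left endpoint of a $k$-window.

Replace $U$ by the smooth function $\sum_{k_0\le k\le n}U_k$. Let $y_\xi$ be the solution with $y_\xi(t_0)=\xi$ and $y_\xi'(t_0)=c$; it depends continuously on $\xi$. By Lemma \ref{kick}, the windows of level at least $k$ in an interval of length $\ell_{k-1}$ change the slope by a total of
\begin{equation}\label{drift}
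\lc\sum_{j\ge k}\frac{u_j}{j^3}\,\frac{\ell_{k-1}}{\ell_j}\lc\frac{u_k}k .
\end{equation}
Hence $y_\xi$ exists on $[t_0,t_{k_0}]$, with $|y_\xi'|\le2$. On $[t_0,t_{k-1}]$ its slope stays within $O(u_k/k)$ of a point of $V_k$ which does not depend on $\xi$. Letting $n\to\infty$ along a subsequence, with $\xi=y_0$, we obtain a solution $y_*$ of the original equation on $[t_0,t_{k_0}]$. We fix $y_*$ and look for a second solution.

For a given $n$, call a compact interval $\Xi$ \emph{prepared at $(t,k)$} if
\begin{itemize}
\item $\{y_\xi(t):\xi\in\Xi\}$ is an interval of length $2\pi\rho_k$ at distance at least $\rho_k$ from $y_*(t)$, and
\item the slopes $y_\xi'(t)$, $\xi\in\Xi$, differ from each other by at most $k^{-4}u_k$.
\end{itemize}

\begin{lemma}\label{prepared}
Let $k_0<k\le n$ and $t_*\in\ell_k\Z\cap[t_k,t_{k-1})$. If $\Xi$ is prepared at $(t_*,k)$ and $j\in\{k-1,k\}$, then a subinterval of $\Xi$ is prepared at $(t_*+\ell_k,j)$.
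\end{lemma}

\begin{proof}
Let $\delta$ be the difference of two solutions $y_\xi$ with $\xi\in\Xi$. By Lemma \ref{kick}, $|\delta'|\le u_k$ and $|\delta|\lc\rho_k$ on the window $[t_*,t_*+\tau_k]$. Between $t_*+\tau_k$ and $t_*+\ell_k$ there are only windows of level greater than $k$. By \eqref{drift} they change $\delta'$ by $O(2^{-k}u_k)$. Therefore
\begin{equation}\label{coast}
\delta'(t_*+\ell_k)=\delta'(t_*+\tau_k)+O(2^{-k}u_k),\qquad
\frac{\delta(t_*+\ell_k)}{\ell_k}=\delta'(t_*+\tau_k)+O(2^{-k}u_k).
\end{equation}

The heights at time $t_*$ fill a whole period. So we can choose two solutions for which the cosine in Lemma \ref{kick} equals $1$ and $-1$. For this pair $|\delta'(t_*+\tau_k)|\ge u_k/(2k^3)$. Since $\rho_{k-1}=4k^22^{-k}u_k\ell_k$, \eqref{coast} gives
\[
|\delta(t_*+\ell_k)|\ge\frac{u_k\ell_k}{4k^3}\ge100\rho_{k-1}.
\]
The range of $\xi\mapsto y_\xi(t_*+\ell_k)$ on $\Xi$ thus contains an interval of length $2\pi\rho_j$ at distance at least $\rho_j$ from $y_*(t_*+\ell_k)$. By continuity some subinterval of $\Xi$ is mapped exactly onto it. On this subinterval \eqref{coast} shows that the slopes at time $t_*+\ell_k$ differ by $O(k^22^{-k}u_k)$, which is less than $j^{-4}u_j$.
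\end{proof}

On $[t_0,t_n]$ the solutions $y_\xi$ are parallel lines. The slope of $y_*$ differs from $c$ by $O(u_{n+1})$ there, but all we need is that some interval $\Xi\subset[y_0-100\rho_n,y_0+100\rho_n]$ is prepared at $(t_n,n)$, which is clear. Repeated application of Lemma \ref{prepared} gives nested subintervals prepared at $(t_k,k)$, for $k=n,n-1,\dots,k_0$. A point of the last one gives a solution $y^{(n)}$, with initial slope $c$, such that
\[
|y^{(n)}(t_0)-y_0|\le100\rho_n,\qquad|y^{(n)}(t_k)-y_*(t_k)|\ge\rho_k\quad(k_0\le k\le n).
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1$ to a solution of the original equation with data $(y_0,c)$. It differs from $y_*$ at every $t_k$. This proves Theorem \ref{lower}. \qed

\end{document}
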